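\documentclass[11pt]{amsart}

\newcommand{\BC}{{\mathbf C}}
\newcommand{\BP}{{\mathbf P}}
\newcommand{\BQ}{{\mathbf Q}}
\newcommand{\BZ}{{\mathbf Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Quartics sharing a hyperelliptic Jacobian]
{A short proof of Howe's theorem on plane quartics sharing a hyperelliptic Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H40; Secondary 14H45}
\keywords{Jacobian, plane quartic, hyperelliptic curve, fiber product}

\begin{abstract}
Howe found arbitrarily large explicit sets of pairwise non-isomorphic plane quartics over $\BC$ that share their unpolarized Jacobian with a hyperelliptic curve. We give a short self-contained proof of his theorem. All of the curves, hyperelliptic or not, are fiber products of an elliptic curve with itself, and their Jacobians can be read off from six branch points. The quartics are told apart by one numerical invariant, which comes from Sylow's theorem and needs no classification of automorphism groups.
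\end{abstract}

\maketitle

\section{Introduction}

The polarization cannot be omitted from Torelli's theorem. Howe~\cite{howe} showed that without it the Jacobian of a complex curve does not even reveal whether the curve is hyperelliptic: one hyperelliptic curve of genus~$3$ can share its Jacobian with as many plane quartics as we please. The purpose of this paper is to prove Howe's theorem, for the same explicit curves, by a simpler argument. We begin by recalling his notation.

Let $\alpha$ and $\beta$ be complex numbers with $\alpha^2\notin\{0,1\}$. Write $H(\alpha)$ for the nonsingular projective model of
$$W^2=X^4+Y^4-1+\frac{1}{2\alpha^2},\qquad X^2+Y^2=1,$$
and write $C(\alpha,\beta)$ for the plane quartic
$$X^4+Y^4+Z^4+\left(-2+4\,\frac{1-\beta^2}{1-\alpha^2}\right)X^2Y^2+\frac{2\beta}{\alpha}\,(X^2+Y^2)Z^2=0.$$
For real $x>0$, the torus $\BC/(\BZ+ix\BZ)$ is isomorphic to the curve $Y^2=(X-1)(X-\mu)(X+1)$ for exactly one $\mu\in[0,1)$, and this number is called $\mu(x)$.

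\begin{theorem}[Howe]
\label{main}
Suppose $m>0$ is an even squarefree integer. Let $d$ range over the odd positive divisors of $m$, and put $\alpha_d=\mu(\sqrt m/d)$. Then the quartics $C(\alpha_1,\alpha_d)$ with $d>1$ are nonsingular and pairwise non-isomorphic, and each of them satisfies
$$\Jac C(\alpha_1,\alpha_d)\cong\Jac H(\alpha_1)$$
as unpolarized abelian varieties.
\end{theorem}

The proof in~\cite{howe}, which is the only one we know of, has two substantial inputs. The Jacobians are identified by the gluing formulas of Howe, Lepr\'evost, and Poonen~\cite[Propositions~14 and~15]{hlp}, one for hyperelliptic curves and one for quartics. The quartics are distinguished by means of the classification of automorphism groups of plane quartics, together with a count of the conjugacy classes of Klein $4$-subgroups in each of seven groups.

We use neither input. In Section~\ref{section-invariant} we obtain an invariant of the quartics from Sylow's theorem. In Section~\ref{section-isomorphic} we describe $H(\alpha)$ and $C(\alpha,\beta)$ by a single pair of equations
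$$x^2=f(\kappa t),\qquad y^2=f(t/\kappa),$$
from which both the nonsingularity and the structure of the Jacobian follow directly. In Section~\ref{section-distinct} we finish by observing that the invariant is monotonic in $\beta$. Only textbook facts about curves, Jacobians, and finite groups are assumed.

Several of our ingredients come from earlier work. The plan of writing each Jacobian as a quotient of a product of three elliptic curves, and of changing two of the factors by a $2\times2$ matrix, is Howe's; our Lemma~\ref{lattice} is a variant of his Lemma~7. The subgroups by which one divides were described in~\cite[\S4.1]{hlp}, and that theory was recast by Lachaud and Ritzenthaler~\cite{lr}. Fiber products of two elliptic curves over $\BP^1$ were used in genus~$3$ by Oort~\cite{oort}. The resulting isogeny is an instance of the decompositions of Kani and Rosen~\cite{kr} and is studied by Katsura~\cite{katsura}; Ohashi~\cite[\S2]{ohashi} chooses the fiber product so as to prescribe the third elliptic quotient, as we do. The statement of our Proposition~\ref{invariant} follows from \cite[Proposition~2]{howe}, and for curves with exactly eight automorphisms it also follows from \cite[Theorem~3.3]{lrrs}; both of those results depend on the classification. Finally, Howe~\cite{howe:families} later gave infinitely many pairs over $\BQ$ consisting of a hyperelliptic curve and one quartic with the same Jacobian.

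\section{Finding an invariant of plane quartics with dihedral symmetry}
\label{section-invariant}

For complex numbers $a$ and $b$, let $Q(a,b)$ be the plane quartic
$$X^4+Y^4+Z^4+aX^2Y^2+b(X^2+Y^2)Z^2=0.$$

\begin{proposition}
\label{invariant}
If $Q(a,b)$ and $Q(a',b')$ are nonsingular and isomorphic, and if $bb'\neq0$, then
$$\frac{a+6}{b^2}=\frac{a'+6}{b'^2}.$$
\end{proposition}

The main point is that the isomorphism can be put in a convenient form.

\begin{lemma}
\label{sylow}
If $Q(a,b)$ and $Q(a',b')$ are nonsingular and isomorphic, then some isomorphism between them has the form $[X:Y:Z]\mapsto[g(X,Y):Z]$ with $g\in\GL(2,\BC)$.
\end{lemma}

\begin{proof}
Both curves are preserved by the dihedral group $\Gamma$ of order $8$ generated by $X\mapsto-X$ and $X\leftrightarrow Y$. Under $\Gamma$ the space $\BC^3$ is the sum of an irreducible plane and a trivial line. Hence $P=[0:0:1]$ is the only point of $\BP^2$ fixed by $\Gamma$, and $L=\{Z=0\}$ is the only line preserved by~$\Gamma$.

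Let $\varphi\colon Q(a,b)\to Q(a',b')$ be an isomorphism. It extends to $\BP^2$, since the curves are canonically embedded. Let $\Sigma$ be a Sylow $2$-subgroup of the finite group $\Aut Q(a,b)$ that contains $\Gamma$. By Sylow's theorem, after composing $\varphi$ with an automorphism of $Q(a,b)$ we may assume that $\Sigma$ contains $\varphi^{-1}\Gamma\varphi$ as well.

The action of $\Sigma$ on $\BP^2$ comes from its linear action on the dual of the $3$-dimensional space of holomorphic differentials. Irreducible representations of a $2$-group have $2$-power degree, so this representation has a $1$-dimensional summand with a $2$-dimensional complement. Thus $\Sigma$ preserves a point and a line. Because $\Sigma\supseteq\Gamma$, these are $P$ and $L$; because $\Sigma\supseteq\varphi^{-1}\Gamma\varphi$, they are $\varphi^{-1}(P)$ and $\varphi^{-1}(L)$. So $\varphi$ preserves $P$ and $L$, as required.
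\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{invariant}}]
In the coordinates $U=X+iY$ and $V=X-iY$, the form defining $Q(a,b)$ is
$$Z^4+b\,UVZ^2+\frac{a+6}{8}\,U^2V^2+\frac{2-a}{16}\,(U^4+V^4).$$
The map of Lemma~\ref{sylow} pulls the form for $(a',b')$ back to the form for $(a,b)$, with no scalar factor, since $Z^4$ has coefficient $1$ in both. The terms in $Z^2$ show that $g$ multiplies $UV$ by $b/b'$, so $g$ is diagonal or antidiagonal with respect to $U$ and $V$. The terms in $U^2V^2$ now give $a+6=(a'+6)(b/b')^2$.
\end{proof}

\section{Proof that the Jacobians in Theorem~\ref{main} agree}
\label{section-isomorphic}

Fix $\alpha$ and $\beta$ in the open interval $(0,1)$; they may be equal. Put
$$c=\beta^2-1\qquad\text{and}\qquad f(t)=\frac{(t+\beta)^2-1}{t}=t+2\beta+\frac ct.$$
We will use the two elliptic curves
$$E(\beta)\colon\ w^2=f(t)\qquad\text{and}\qquad F(\alpha)\colon\ w^2=s(s-1)(s-1+\alpha^2),$$
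each with its origin over $\infty$. The substitution $(X,Y)=(t+\beta,tw)$ identifies $E(\beta)$ with $Y^2=(X-1)(X-\beta)(X+1)$. Let $T\in E(\beta)$ be the point of order~$2$ over $t=0$, that is, the point $(X,Y)=(\beta,0)$. Let $S$ be \emph{either} of the other two points of order~$2$. Then $S$ and $S+T$ lie over the two zeros of $f$, which we call $e$ and $e'$ respectively; note that $ee'=c$ and $(e-e')^2=4$. Let $S'$ and $T'$ be the points of order~$2$ on $F(\alpha)$ over $s=1$ and $s=1-\alpha^2$.

Choose $\kappa\in\BC^*$ so that $\delta=\kappa-1/\kappa$ and $\sigma=\kappa+1/\kappa$ satisfy
\begin{equation}
\label{kappa}
\delta^2=\frac{4(1-\alpha^2)}{c},\qquad\text{and hence}\qquad\sigma^2=\delta^2+4=\frac{4(\beta^2-\alpha^2)}{c}.
\end{equation}
The zeros of $f(\kappa t)$ are $p=e/\kappa$ and $p'=e'/\kappa$, and those of $f(t/\kappa)$ are $q=\kappa e$ and $q'=\kappa e'$. The reason for our choice of $\kappa$ is that their cross-ratio
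\begin{equation}
\label{cross}
\frac{(p-q)(p'-q')}{(p-p')(q-q')}=\frac{ee'\delta^2}{(e-e')^2}=1-\alpha^2
\end{equation}
does not depend on $\beta$. This number is neither $0$ nor $1$, so the six points $0,\infty,p,p',q,q'$ are distinct.

Let $D$ be the nonsingular projective curve with function field $\BC(t,x,y)$, where
$$x^2=f(\kappa t)\qquad\text{and}\qquad y^2=f(t/\kappa).$$
Then $t\colon D\to\BP^1$ is a Galois cover with group $(\BZ/2\BZ)^2$, branched exactly at our six points, with two points of ramification index $2$ over each. By the Riemann--Hurwitz formula, $D$ has genus~$3$.

\begin{lemma}
\label{equations}
If $\beta=\alpha$, then $D\cong H(\alpha)$. If $\beta\neq\alpha$, then $C(\alpha,\beta)$ is nonsingular and $D\cong C(\alpha,\beta)$.
\end{lemma}

\begin{proof}
With $u=t+c/t$ and $v=t-c/t$ we have $t=(u+v)/2$ and
\begin{equation}
\label{relations}
x^2+y^2-4\beta=\sigma u,\qquad x^2-y^2=\delta v,\qquad u^2=4c+v^2.
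\end{equation}

Suppose $\beta=\alpha$, so that $\sigma=0$ and $\delta^2=-4$. Define $X$, $Y$, $W$ by $x=2\sqrt\alpha\,X$, $y=2\sqrt\alpha\,Y$, and $u=\sqrt{-8}\,\alpha W$. By~\eqref{relations} these functions generate the function field of $D$, and they satisfy $X^2+Y^2=1$ and
$$-8\alpha^2W^2=4(\alpha^2-1)-4\alpha^2(X^2-Y^2)^2.$$
As $(X^2-Y^2)^2=2(X^4+Y^4)-1$, these are the equations of $H(\alpha)$. So $D$ is birational to a component of this double cover of a conic. The cover is irreducible, because otherwise its components would be rational.

Suppose $\beta\neq\alpha$. Then $\sigma\delta\neq0$, so by~\eqref{relations} the function field of $D$ is generated by $x$ and $y$ alone. Eliminating $u$ and $v$ and using~\eqref{kappa}, we get
$$(x^2+y^2-4\beta)^2=16(\beta^2-\alpha^2)+\frac{\beta^2-\alpha^2}{1-\alpha^2}\,(x^2-y^2)^2.$$
Put $x=\sqrt{-2\alpha}\,(X+Y)$ and $y=\sqrt{-2\alpha}\,(X-Y)$, so that $x^2+y^2=-4\alpha(X^2+Y^2)$ and $x^2-y^2=-8\alpha XY$. After division by $16\alpha^2$ the equation reads
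$$(X^2+Y^2)^2+4\,\frac{\alpha^2-\beta^2}{1-\alpha^2}\,X^2Y^2+\frac{2\beta}{\alpha}\,(X^2+Y^2)+1=0,$$
which is the equation of $C(\alpha,\beta)$ with $Z=1$. Thus $D$ is birational to a component of $C(\alpha,\beta)$. But an irreducible plane curve of degree at most $4$ and geometric genus~$3$ is a nonsingular quartic.
\end{proof}

\begin{lemma}
\label{jacobian}
The Jacobian of $D$ is isomorphic to
$$\bigl(E(\beta)\times E(\beta)\times F(\alpha)\bigr)\big/\bigl\langle(T,0,T'),\ (0,T,T'),\ (S,S,S')\bigr\rangle.$$
\end{lemma}

\begin{proof}
The three quadratic extensions of $\BC(t)$ inside $\BC(t,x,y)$ are generated by $x$, $y$, and $xy$. The first two correspond to the double covers $\pi_1=(\kappa t,x)$ and $\pi_2=(t/\kappa,y)$ from $D$ to $E(\beta)$. The third is branched exactly at $p,q,p',q'$. By~\eqref{cross}, the coordinate
$$s=\frac{(t-q')(p-q)}{(t-p)(q'-q)}$$
takes the values $\infty,1,1-\alpha^2,0$ at these four points. So the third extension gives a double cover $\pi_3\colon D\to F(\alpha)$, and the points of $F(\alpha)$ over $p,q,p',q'$ are $0,S',T',S'+T'$.

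Identify each elliptic curve with its Jacobian, and consider
$$\Phi=\pi_1^*+\pi_2^*+\pi_3^*\colon\ E(\beta)\times E(\beta)\times F(\alpha)\to\Jac D.$$
Pullback and pushforward are dual to one another under the canonical polarizations~\cite[\S11.4]{bl}, so the dual of $\Phi$ is $\widehat\Phi=(\pi_{1*},\pi_{2*},\pi_{3*})$. We have $\pi_{i*}\pi_i^*=2$. If $j\neq i$, the covering involution of $\pi_i$ induces the nontrivial involution of the $j$th quotient over the $t$-line, so $\pi_{j*}\pi_i^*$ takes every point to a fiber of $t$ on that quotient. These fibers are linearly equivalent, so $\pi_{j*}\pi_i^*$ kills divisor classes of degree~$0$. Therefore $\widehat\Phi\Phi$ is multiplication by~$2$, which has degree~$64$. It follows that $\Phi$ is an isogeny, and since dual isogenies have equal degrees, $\deg\Phi=8$.

It remains to find the kernel. For each of the six branch points $z$, write the fiber of $t$ on $D$ over $z$ as $2\Delta_z$. If one of the three quotients is branched over $z$, then its unique point over $z$ pulls back to $\Delta_z$. Writing $T=(S+T)-S$ and $T'=(S'+T')-S'$, we obtain the following equalities of divisor classes:
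\begin{align*}
\pi_1^*S&=\Delta_p-\Delta_\infty,&\pi_1^*T&=\Delta_{p'}-\Delta_p,\\
\pi_2^*S&=\Delta_q-\Delta_\infty,&\pi_2^*T&=\Delta_{q'}-\Delta_q,\\
\pi_3^*S'&=\Delta_q-\Delta_p,&\pi_3^*T'&=\Delta_{p'}-\Delta_p=\Delta_{q'}-\Delta_q.
\end{align*}
All of these classes are killed by $2$, so the three triples in the statement lie in $\ker\Phi$. They generate a group of order~$8$, which must be the whole kernel.
\end{proof}

In Lemma~\ref{jacobian} the data $(F(\alpha),S',T')$ do not involve $\beta$, so we need only compare the first two factors as $\beta$ runs through the numbers $\alpha_d$ of Theorem~\ref{main}. We first check that these values of $\beta$ are allowed.

\begin{lemma}
\label{values}
The numbers $\alpha_d$ are pairwise distinct and lie in $(0,1)$.
\end{lemma}

\begin{proof}
The ratio of the successive minima of $\BZ+ix\BZ$ is $\max(x,1/x)$, and it is unchanged by homotheties. Hence $\mu(x)=\mu(x')$ forces $x=x'$ or $xx'=1$. If $d$ and $d'$ are odd, then $(\sqrt m/d)(\sqrt m/d')\neq1$ because $m$ is even. So the $\alpha_d$ are distinct. Taking $d'=d$ shows that they also differ from $\mu(1)$, which is $0$ because $Y^2=X^3-X$ has a square period lattice.
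\end{proof}

Write $E_d=E(\alpha_d)$, and let $T_d$ be its point $T$.

\begin{lemma}
\label{lattice}
For each $d$ there are isomorphisms $\psi\colon E_1[2]\to E_d[2]$ and $\varphi\colon E_1\times E_1\to E_d\times E_d$ such that $\psi(T_1)=T_d$ and such that $\varphi$ restricts to $\psi\times\psi$ on the $2$-torsion.
\end{lemma}

\begin{proof}
Let $\tau=i\sqrt m$ and $\Lambda_d=d\BZ+\tau\BZ$, and consider the boundary of the rectangle with vertices $0$, $d/2$, $(d+\tau)/2$, $\tau/2$. Every point $z$ of it satisfies $\bar z\equiv\pm z$ modulo $\Lambda_d$, and no two of its points are congruent up to sign. So, away from $0$, the Weierstrass function $\wp$ of $\Lambda_d$ is real and injective on this boundary, and $\wp((d+\tau)/2)$ lies between $\wp(d/2)$ and $\wp(\tau/2)$. A real affine substitution takes the two outer values to $\pm1$ and the middle one into $[0,1)$, where by the definition of $\mu$ it becomes $\alpha_d$. We may therefore identify $E_d$ with $\BC/\Lambda_d$ in such a way that $T_d=(d+\tau)/2$.

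The lattice $\Lambda_d$ is an ideal of odd index $d$ in the ring $\Lambda_1=\BZ[\tau]$. Hence the natural map $\BC/\Lambda_d\to\BC/\Lambda_1$ induces an isomorphism $E_d[2]\to E_1[2]$, and it takes $T_d$ to $T_1$. Let $\psi$ be the inverse isomorphism.

Since $d$ is odd and $m$ is squarefree, there are integers $k$ and $\ell$ with $kd+4\ell m/d=1$. The matrix
$$M=\begin{pmatrix}d&2\tau\\ 2\ell\tau&kd\end{pmatrix}$$
has entries in $\Lambda_d$, so $M\Lambda_1^2\subseteq\Lambda_d^2$, where the squares denote Cartesian products. Its determinant is $d$, so $M\Lambda_1^2$ has index $|\det M|^2=d^2$ in $\Lambda_1^2$, just as $\Lambda_d^2$ does. Thus $M\Lambda_1^2=\Lambda_d^2$, and $M$ defines an isomorphism $\varphi\colon E_1\times E_1\to E_d\times E_d$. Finally, $M$ is congruent to the identity modulo $2\Lambda_1$, so $\varphi$ restricts to $\psi\times\psi$.
\end{proof}

Now take $\alpha=\alpha_1$ and $d>1$. Pick a point $S_1\neq T_1$ of order~$2$ on $E_1$, and let $S_d=\psi(S_1)$. Apply Lemmas~\ref{equations} and~\ref{jacobian} twice, with $(\beta,S)=(\alpha_1,S_1)$ and with $(\beta,S)=(\alpha_d,S_d)$. The first application presents $\Jac H(\alpha_1)$ as a quotient of $E_1\times E_1\times F(\alpha_1)$. Since $\alpha_d\ne\alpha_1$, the second shows that $C(\alpha_1,\alpha_d)$ is nonsingular and presents its Jacobian as a quotient of $E_d\times E_d\times F(\alpha_1)$. The isomorphism $\varphi\times1$ takes the three generators of the first kernel to those of the second. Therefore $\Jac H(\alpha_1)\cong\Jac C(\alpha_1,\alpha_d)$.

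\section{Proof that no two quartics in Theorem~\ref{main} are isomorphic}
\label{section-distinct}

For $\alpha,\beta\in(0,1)$ the curve $C(\alpha,\beta)$ is $Q(a,b)$, where $a=-2+4(1-\beta^2)/(1-\alpha^2)$ and $b=2\beta/\alpha\neq0$. Its invariant is
$$\frac{a+6}{b^2}=\frac{\alpha^2}{1-\alpha^2}\left(\frac{2-\alpha^2}{\beta^2}-1\right),$$
which for fixed $\alpha$ is a strictly decreasing function of $\beta$. By Lemma~\ref{values} and Proposition~\ref{invariant}, the nonsingular quartics $C(\alpha_1,\alpha_d)$ with $d>1$ are pairwise non-isomorphic. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
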